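\documentclass[11pt, oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Higher Mutations and the Fukaya Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

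\begin{document}
\begin{abstract}
Chanda proved that, in the presence of a stabilizing divisor, a local higher mutation of a monotone Lagrangian preserves its Floer cohomology with Lagrangians that avoid the mutation neighborhood. We prove that a Lagrangian and its mutation are isomorphic in the Fukaya category, with no divisor and no condition on the test Lagrangian. In the monotone case this holds for local systems of any rank over any ring. With bounding cochains it holds in every closed symplectic manifold. For exact Lagrangians we prove the converse: the mutation formula accounts for all isomorphic pairs. The results also apply to Bohr--Sommerfeld profile surgeries with a graded Liouville filling.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.4em}

\section{Introduction}

A local higher mutation replaces a piece $T^{n-1}\times[0,1]$ of a Lagrangian by a second such piece, which passes on the other side of a conical singularity. Chanda \cite{Cha23} introduced this operation as a local version of the toric mutations of Pascaleff--Tonkonog \cite{PT20}. He showed that, after a birational change of local system, it preserves the disc potential and certain Floer cohomology groups of a monotone Lagrangian. We show that it preserves the object of the Fukaya category itself, and that monotonicity is not needed.

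\subsection{Main results}

Let $n\geq 2$. For an embedded curve $\gamma\subset\C^*$, consider the Lagrangian
\begin{equation}\label{eq:seg}
T_\gamma=\{z\in\C^n : |z_1|=\dots=|z_n|=r,\ \arg(z_1\cdots z_n)=t \text{ for some } re^{it}\in\gamma\}.
\end{equation}
These are the torus segments of \cite{Cha23}, with the base reparametrized radially so that it carries the standard area form. Our assumptions are the following.
\begin{enumerate}[label={[\textbf{C}\arabic*]}]
\item $L$ is a closed, connected, oriented, spin Lagrangian in a symplectic manifold $M^{2n}$.
\item In a Darboux ball $B$, we have $L\cap B=T_\gamma$ for an arc $\gamma$ passing above the origin.
\item $L_\mu$ is obtained by replacing $\gamma$ with an arc $\gamma'$ which has the same ends, cuts off the same area, and passes below the origin.
\end{enumerate}

Let $E$ be a local system on $L$ of modules over a commutative ring $R$. Let $Z_1,\dots,Z_{n-1}$ be its monodromies along the loops $(z_1,\dots,e^{i\theta}z_j,\dots,e^{-i\theta}z_n)$ in a fiber torus of $T_\gamma$. We call $E$ \emph{mutable} if
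\begin{equation}\label{eq:factor}
1+Z_1+\dots+Z_{n-1}
\end{equation}
is invertible. In that case, cutting $E$ along the fiber torus and regluing by \eqref{eq:factor} gives the \emph{mutated local system} $E_\mu$ on $L_\mu$. In rank one this is the substitution $z_n\mapsto z_n(1+z_1+\dots+z_{n-1})$ of \cite{Cha23}, and mutability says exactly that the substitution is defined. Here we took the spin structure to be translation invariant on the fiber torus; otherwise some $Z_j$ acquire signs. Precise definitions are in Section \ref{sec:mut}. There we also allow more general \emph{profiles} in place of the ball and the torus, and the three theorems below hold for all of them.

\begin{Theorem}[Monotone case]\label{thm:A}
Let $M$ be closed or convex at infinity, let $L$ be monotone, and let $E$ be mutable. Then $L_\mu$ is monotone, and
\[W_{L_\mu}(E_\mu)=W_L(E)\]
as endomorphisms of $E|_{L\setminus B}$. If this potential is a scalar $w\in R$, then $(L,E)$ and $(L_\mu,E_\mu)$ are isomorphic in the monotone Fukaya category. In particular,
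\[HF((L_\mu,E_\mu),(K,F))\cong HF((L,E),(K,F))\]
for every closed oriented spin Lagrangian $K$ such that $(L,K)$ is a monotone tuple, and every local system $F$ with $W_K(F)=w$.
\end{Theorem}

Without monotonicity, Floer cohomology depends on weak bounding cochains \cite{FOOO09}. Let $\K$ be the Novikov field over $\C$, with valuation ring $\K_0$ and maximal ideal $\K_+$. Call two weak bounding cochains \emph{equivalent} if they define isomorphic objects over $\K_0$. As usual, Lagrangians are made transverse by Hamiltonian isotopies before the Fukaya category is formed.

\begin{Theorem}[General case]\label{thm:B}
Let $M$ be any closed symplectic manifold, and let $\rho$ be a mutable flat complex line bundle on $L$. There is a bijection $\fb\mapsto\fb_\mu$ between the equivalence classes of weak bounding cochains of $(L,\rho)$ and those of $(L_\mu,\rho_\mu)$. It preserves the potential, and
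\[(L,\rho,\fb)\cong(L_\mu,\rho_\mu,\fb_\mu)\]
in the Fukaya category of $M$ over $\K$. Hence these objects have the same Floer cohomology with every third object. Their self-Floer cohomology rings are isomorphic over $\K_0$.
\end{Theorem}

The one remaining condition, mutability, cannot be dropped.

\begin{Theorem}[Converse]\label{thm:C}
Let $M$ be a Liouville manifold and let $L$ be exact. Then $L_\mu$ is exact. For local systems $E$ on $L$ and $E'$ on $L_\mu$, the objects $(L,E)$ and $(L_\mu,E')$ are isomorphic, even disregarding gradings, if and only if $E$ is mutable and $E'\cong E_\mu$.
\end{Theorem}

\begin{cor}\label{cor:app}
\leavevmode
\begin{enumerate}
\item If the object supported on $L$ in Theorem \ref{thm:A} or \ref{thm:B} has nonzero self-Floer cohomology, then no Hamiltonian isotopy displaces $L_\mu$ from $L$ or from itself.
\item Let $L$ be exact in a Liouville manifold, and let $L_\mu$ be as in \textup{[\textbf{C}1]--[\textbf{C}3]}. If $n$ is even, or if $H_1(T_\gamma)\to H_1(L)$ is injective, then $L_\mu$ is not Hamiltonian isotopic to $L$.
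\end{enumerate}
\end{cor}

\begin{remark}
Theorems \ref{thm:A} and \ref{thm:C} use only classical transversality. Theorem \ref{thm:B} concerns the category constructed with Kuranishi structures in \cite{Fuk25}. The properties of that construction which we use are listed in Subsection \ref{ssec:general}.
\end{remark}

\subsection{Earlier work}

The main theorem of \cite{Cha23} gives the equality of potentials and the isomorphism of Floer groups in Theorem \ref{thm:A} for line bundles. Besides monotonicity, it assumes that $M$ contains a ``nice divisor'', that $K\cap B=\emptyset$, that $H_1(T_\gamma)\to H_1(L)$ is split injective, and that $L\setminus B$ is connected. In \cite{Cha24}, Chanda extended the formula for potentials to Bohr--Sommerfeld profile surgeries. He stated there the expectation that it comes from an isomorphism in the Donaldson--Fukaya category. Theorem \ref{thm:A} confirms this for zero-area surgeries whose contact hypersurface bounds a Liouville domain as in Definition \ref{def:profile}. We do not treat non-exact fillings.

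For $n=2$, the wall-crossing formula goes back to Auroux \cite{Aur07}, and Seidel \cite[Proposition 11.8]{Sei13} computed the Floer cohomology between the Clifford and Chekanov tori. Shende--Treumann--Williams \cite{STW16} treat surfaces with local systems of higher rank by sheaf theory. Palmer--Woodward \cite{PW19} study invariance under Lagrangian surgery, and Hicks \cite{Hic24} derives wall-crossing from mutation cobordisms.

Several ideas in our proof are borrowed. Deducing wall-crossing from a Floer class in a Liouville neighborhood is due to Pascaleff--Tonkonog \cite{PT20}; see also \cite{Ton18}. Viewing the global category as a deformation of an exact one follows Seidel \cite{Sei02}. Our use of the open mapping theorem follows Biran--Cornea \cite{BC13}. The transfer of bounding cochains is a variant of Fukaya's argument with cyclic elements \cite{Fuk25}.

\subsection{Outline of the paper}

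We do not stretch a neck or compare moduli spaces of strips with boundary on $K$. Instead we construct the isomorphism inside a small neighborhood of $L\cup L_\mu$.

In Section \ref{sec:mut} we define mutation and place both Lagrangians in a Liouville domain $U\subset M$.

In Section \ref{sec:classif} we classify the strips in $U$. They are gradient lines, except for those in one bigon around the singularity.

In Section \ref{sec:count} we determine the contribution of this bigon, with signs, from the curvature identity in two closed models. This gives the isomorphism in $U$.

In Section \ref{sec:reg} we establish the regularity statement needed for Theorem \ref{thm:B}.

In Section \ref{sec:floer} we pass from $U$ to $M$ and prove the main results.

\section{Local Mutation}\label{sec:mut}

\subsection{Construction}

\begin{defn}[Profile]\label{def:profile}
Let $(X^{2n},\lambda_0)$ be a Liouville manifold of finite type. Write the complement of its skeleton as $(0,\infty)\times Z$ with $\lambda_0=s\alpha$, and let $\varphi^t$ be the Reeb flow of $\alpha$. A \emph{profile} is a closed connected Legendrian $\Lambda\subset Z$ with the following properties.
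\begin{enumerate}[label=(P\arabic*)]
\item $\varphi^{2\pi}\Lambda=\Lambda$, and $\varphi^t\Lambda\cap\Lambda=\emptyset$ for $0<t<2\pi$. Thus $C=\bigcup_t\varphi^t\Lambda\subset\{1\}\times Z$ is a closed Lagrangian fibering over the circle. The degree of a loop under this fibration is its \emph{winding number}.
\item A power of the canonical bundle of $X$ is trivialized, and the resulting rational Maslov class of $C$ is twice the winding number.
\item $C$ is oriented and spin, and some loop of winding number one is contractible in $X$.
\end{enumerate}
\end{defn}

Define $\pi:(0,\infty)\times C\to\C^*$ by $\pi(s,\varphi^tx)=\sqrt{2s}\,e^{it}$ for $x\in\Lambda$, and write $a+ib$ for the coordinate on $\C$. The form $\lambda_0$ restricts to $\frac12\pi^*(a\,db-b\,da)$. So $T_\gamma=\pi^{-1}(\gamma)$ is Lagrangian for every embedded oriented curve $\gamma\subset\C^*$.

The tangent bundle of $T_\gamma$ is the sum of $\R\dot\gamma$ and the pullback of the vertical tangent bundle of $C$. Hence $C$ induces an orientation and a spin structure on $T_\gamma$. The same splitting and (P2) show that the phase of $T_\gamma$ is
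\begin{equation}\label{eq:phase}
\vartheta+\arg\dot\gamma
\end{equation}
for a real function $\vartheta$ on $(0,\infty)\times C$ which does not depend on $\gamma$.

\begin{example}
Let $Z\subset\C^n$ be the sphere of radius $\sqrt{2n}$, so that $\varphi^t=e^{it/n}$. The \emph{Clifford profile} is $\Lambda=\{|z_j|=\sqrt2,\ z_1\cdots z_n>0\}$. Then $C$ is a product torus and $T_\gamma$ is given by \eqref{eq:seg}. More generally, one may take the Bohr--Sommerfeld lift \cite{DRG19,Cha24} of any connected oriented spin monotone Lagrangian of minimal Maslov number two in $\C\mathbb P^{n-1}$.
\end{example}

Let $B_r$ be the union of the skeleton and $\{s<r^2/2\}$. By an \emph{arc} we mean an embedded path in the closed disc of radius $r$ which runs from $r$ to $-r$, is real near its ends, and otherwise stays in the interior.

\begin{defn}[Mutation]
Let $B=B_r$ be symplectically embedded in $M$. Suppose that $L\cap B=T_\gamma$, as an oriented spin manifold, for an arc $\gamma$ with $0$ below it. Let $\gamma'$ be an arc with $0$ above it, which divides the disc into the same upper and lower areas as $\gamma$. The \emph{mutation} of $L$ is $L_\mu=(L\setminus B)\cup T_{\gamma'}$, with the induced orientation and spin structure.
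\end{defn}

For the Clifford profile, every orientation and spin structure on $T_\gamma$ comes from $C$. So the definition includes all mutations of \cite{Cha23}.

Two arcs with $0$ on the same side and with equal areas are isotopic through such arcs, by Moser's argument. The flux form of the lifted isotopy is pulled back from the arc and has integral zero, so it has a compactly supported primitive. The lifted isotopy is therefore induced by a Hamiltonian supported in $B$, as in \cite[Section 2]{Cha23}.

We shall use the following chart. By the Legendrian neighborhood theorem, $\alpha=dt+\eta\,dx$ near $\Lambda_+=\Lambda$ and near $\Lambda_-=\varphi^\pi\Lambda$. Put $\xi=s\eta$ and $a+ib=\sqrt{2s}\,e^{it}$. This identifies a conical neighborhood of $T_{\R\setminus0}$ with an open subset of $\C\times T^*\Lambda$, in which
\begin{equation}\label{eq:chart}
\lambda_0=\tfrac12(a\,db-b\,da)+\xi\,dx .
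\end{equation}
Here $(0,\infty)\times C$ is $\{\xi=0\}$, and we extend $\pi$ as the projection to $\C$. This is a Weinstein chart for $T_{\R\setminus 0}$, with canonical form $\lambda_{can}=-b\,da+\xi\,dx$.

\subsection{Disc potentials and mutated local systems}

We recall the facts we need from monotone Floer theory \cite{Oh93,She16}; see \cite{Zap15,Kon17} for general coefficients. A Lagrangian is \emph{monotone} if area equals $\tau$ times Maslov index on discs, for some $\tau>0$. A collection is a \emph{monotone tuple} if this holds on all compact oriented surfaces each of whose boundary circles lies on one of its members.

The potential $W_L(E)\in\End(E)$ is the signed sum of the boundary holonomies of the Maslov two discs through a point. It is given by a central element of $\Z[\pi_1L]$, which is unchanged under isotopy through monotone Lagrangians. We fix its overall sign so that the product of an embedded disc in $\C$ with a constant map counts $+1$, when its boundary is framed by the tangent vector and a constant frame. On $CF((L_0,E_0),(L_1,E_1))=\bigoplus_x\Hom(E_{0,x},E_{1,x})$ one has, summand by summand,
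\begin{equation}\label{eq:curv}
\del^2v=\pm\big(W_{L_1}(E_1)\,v-v\,W_{L_0}(E_0)\big).
\end{equation}
Objects with the same scalar potential, supported on a monotone tuple, form a unital category on the level of cohomology. Isomorphisms are understood in this category.

\begin{lemma}\label{lem:pot}
Let $\gamma\subset\C^*$ be a counterclockwise simple closed curve. Let $G$ be a local system on $C$, pulled back to $T_\gamma$. Then $T_\gamma\subset X$ is monotone. Its potential is $W_C(G)$ if $\gamma$ encloses $0$, and is the identity otherwise.
\end{lemma}
\begin{proof}
Both $[\lambda_0]$ and, by \eqref{eq:phase}, the Maslov class are pulled back from $\gamma$. Their values are the enclosed area and $2$. This proves monotonicity, and allows us to move $\gamma$ by any isotopy in $\C^*$. The first case follows.

In the second case, take $\gamma$ to be a very small circle around $1$. By the monotonicity lemma \cite{Sik94}, Maslov two discs stay in the chart \eqref{eq:chart}, where we use a product almost complex structure. Their $T^*\Lambda$-component is constant by exactness. So one disc passes through each point. It is regular, it counts $+1$, and its boundary is contractible in $C$.
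\end{proof}

Write $C=N\cup N'$ for the parts over the upper and lower half circles. Both have boundary $\Lambda_+\sqcup\Lambda_-$. The projections of $T_\gamma$ and $T_{\gamma'}$ to $C$ are homotopic, relative to the ends, to diffeomorphisms onto $N$ and $N'$. Let $E$ and $E'$ be local systems on $L$ and $L_\mu$. An isomorphism $\sigma$ between them over $L\setminus B$ then glues $E|_{T_\gamma}$ and $E'|_{T_{\gamma'}}$ to a local system $G_\sigma$ on $C$.

\begin{defn}[Mutated local system]\label{def:mutloc}
We say that $E'$ is a \emph{mutation} of $E$ if $W_C(G_\sigma)=\id$ for some such $\sigma$. We call $E$ \emph{mutable} if it has a mutation.
\end{defn}

To make this explicit, fix $x_\pm\in\Lambda_\pm$ and a path $\ell'$ from $x_+$ to $x_-$ in $N'$. A Maslov two disc on $C$ has winding number one. Hence $W_C=\sum n_\ell[\ell*\overline{\ell'}]$, where $\ell$ runs over homotopy classes of paths from $x_+$ to $x_-$ in $N$. The condition $W_C(G_\sigma)=\id$ reads
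\begin{equation}\label{eq:explicit}
\mathrm{hol}_{E'}(\ell')=\sum n_\ell\,\mathrm{hol}_E(\ell).
\end{equation}
Since $W_C$ is central, the right side intertwines the monodromies of $E$ along $\Lambda_+$ and $\Lambda_-$, when their fundamental groups are identified by $\ell'$. So $E$ is mutable exactly when the right side is invertible. The mutation $E_\mu$ is then unique up to isomorphism.

For the Clifford profile with the invariant spin structure, $W_C$ is the sum of the $n$ coordinate circles \cite{Cho04}. Let $\ell_n$ be the path for which $\ell_n*\overline{\ell'}$ is the last of them. The right side of \eqref{eq:explicit} is $\mathrm{hol}_E(\ell_n)(1+Z_1+\dots+Z_{n-1})$, which recovers \eqref{eq:factor}. Any other spin structure multiplies the coordinate circles by signs.

\subsection{A Liouville neighborhood}

Choose an arc $\gamma_0$ with the same areas as $\gamma$, obtained from the real diameter by an isotopy fixed near $0$ and near the ends. Put
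\[S=(L\setminus B)\cup T_{\gamma_0\setminus0}.\]
After rescaling $\omega$, we may assume that $\gamma_0$ meets the disc of radius $5$ in its diameter. For $0<c\leq 4$, let $S_c$ be the complement in $S$ of the conical part $\{|a|<c\}$. Extend the chart \eqref{eq:chart} from $\{|a|\leq4\}$ to a Weinstein neighborhood of $S$.

Let $\chi(a)$ equal $1$ for $|a|\leq\frac12$ and $0$ for $|a|\geq1$, with $a\chi'\leq0$, and put $v=a\chi/2$. Define
\[\lambda=\lambda_{can}+d(vb)\]
on the Weinstein neighborhood, and $\lambda=\lambda_0$ on $B_{1/2}$. The two formulas agree on the overlap. In the chart, the Liouville field is $Y=v\,\del_a+(1-v')b\,\del_b+\xi\,\del_\xi$.

Let $\varrho$ be the square of a fiber norm on $T^*S$ which equals $a^2b^2+|\xi|^2$ in the chart. There it is $s^2$ times a function on $Z$. After shrinking the chart, extend it to $B_{1/2}$ as $s^2$ times a function which is positive off $\Lambda_\pm$, and by zero on the skeleton. In the chart,
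\[Y\varrho=(2-a\chi')a^2b^2+2|\xi|^2\geq2\varrho,\]
and $Y\varrho=2\varrho$ elsewhere. The zero set of $\varrho$ is the union of $S$ and the skeleton, which is compact. So for small $\delta$,
\[U=\{\varrho\leq\delta\}\subset M\]
is a Liouville domain. Its cotangent fibers over $S_1$ are Lagrangian discs on which $\lambda$ vanishes.

Over the Weinstein neighborhood, a density on $S$ trivializes the even powers of the canonical bundle, and $S$ has phase zero for these trivializations. By \eqref{eq:phase}, the ratio between such a trivialization and the one from (P2) has a logarithm on the chart. Cutting off this logarithm extends the trivialization from $U\cap B_3$ to $U$, so that $S$ has a grading equal to $\vartheta+\pi$ on both cones.

Call $f:S\to\R$ \emph{admissible} if on $\{|a|\leq 1\}$ it equals a smooth function $h(a)$ with $h'(0)\neq0$. For small $\e>0$, let $\Gamma_{\e f}\subset U$ be the closed Lagrangian which is the graph of $\e\,df$ over $S_1$, and which lies over the curve $b=-\e h'(a)$ for $|a|\leq1$. It is exact, since $\lambda$ restricts to $d(\e f+vb)$. It is graded by \eqref{eq:phase}, and over $S_1$ its grading is close to that of $S$.

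Fix $h_0(a)$ supported in $(-1,1)$ with $h_0'(0)<0$. The curves $b=\mp\e h_0'(a)$ cut off the same areas as $\gamma_0$. After Hamiltonian isotopies in $B$ we may therefore assume from now on that
\[L=\Gamma_{\e h_0},\qquad L_\mu=\Gamma_{-\e h_0}.\]
These agree on $S_1$, and $S_2$ may replace $L\setminus B$ in Definition \ref{def:mutloc}.

\subsection{Curves that leave the neighborhood}

For a map $u$ of a compact oriented surface to $M$ with boundary in $U$, put
\[\omega_U(u)=\int u^*\omega-\int_{\del u}\lambda,\]
and let $\mu_U(u)$ be twice the first Chern number relative to our trivialization. Both are homotopy invariants. On a surface with boundary on $L$, or on $L_\mu$, they are the area and the Maslov index.

All almost complex structures will be of contact type on a collar of $\del U$. Hamiltonian perturbations among $L$ and $L_\mu$ will be supported in $U$, away from the collar. The next lemma is a form of the integrated maximum principle \cite[Lemma 7.2]{AS10}.

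\begin{lemma}\label{lem:pos}
Let $u$ be a connected, possibly nodal, solution of Floer's equation whose boundary is nonempty and lies in $U$ away from the collar. Then $\omega_U(u)\geq0$, with equality if and only if $u$ lies in $U$.
\end{lemma}
\begin{proof}
On the collar write $\lambda=r\beta$ with $r\leq1$. Choose a nondecreasing function $\psi(r)$ which vanishes near the inner end and equals $r$ near $1$. Let $\tilde\omega$ be $d(\psi\beta)$ on the collar, $\omega$ outside $U$, and zero elsewhere. By Stokes' theorem, $\omega_U(u)=\int u^*\tilde\omega$. The form $\tilde\omega$ is nonnegative on complex lines, and positive on those outside $U$. So $\omega_U(u)>0$ if $u$ leaves $U$. If it does not, Stokes' theorem gives $\omega_U(u)=0$.
\end{proof}

\begin{lemma}\label{lem:mono}
Consider the rigid curves defining differentials, products and units among $L$ and $L_\mu$, for Floer data whose chords are constant.
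\begin{enumerate}
\item If $L$ is monotone, so is $L_\mu$. If $(L,K)$ is a monotone tuple, so is $(L,L_\mu,K)$.
\item If $L$ is monotone, a rigid curve that leaves $U$ has an output of strictly lower degree than a rigid curve in $U$ with the same inputs.
\item If $M$ is Liouville and $L$ is exact, then $L_\mu$ is exact and no curve leaves $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P3), a path across $N'$ is homotopic in $X$, with fixed ends, to a path across $N$. Using the Liouville flow, we may take this homotopy arbitrarily near the skeleton. Hence every loop in $L\cup L_\mu$ is homotopic in $U$ to a loop in $L$. Attaching such homotopies to the boundary of a surface does not change $\omega_U$ or $\mu_U$. For a loop in $L_\mu$, the attached annulus has zero area and zero Maslov index. This proves (1).

It also shows that $\omega_U=\tau\mu_U$ on the curves in question. By the index formula, the output of a rigid curve $u$ has the usual degree minus $\mu_U(u)$. So (2) follows from Lemma \ref{lem:pos}.

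In (3), the closed form $\lambda_M-\lambda$ on $U$ has zero periods on $L$, hence on $L\cup L_\mu$. So $L_\mu$ is exact and $\omega_U$ vanishes on our curves.
\end{proof}

\section{Classifying Strips in the Neighborhood}\label{sec:classif}

In this section we compute the degree zero Floer cohomology between $L$ and $L_\mu$ inside $U$. We write $HF_U$ for exact Floer cohomology there \cite{Sei08}. The two orders are treated together: put $k=h_0$ for the pair $(L,L_\mu)$, and $k=-h_0$ for the pair $(L_\mu,L)$.

\subsection{A transverse pair}

Choose $h\geq0$ on $[-3,3]$ whose only critical points are nondegenerate ones at $\pm2$, whose minimum is $0$ and is attained only at one of these, and such that $k'(0)$ and $k'(0)+h'(0)$ have opposite signs. Let $\psi(a)$ be a cutoff supported in $1<|a|<3$ and equal to $1$ for $\frac32\leq|a|\leq\frac52$. Let $g\geq0$ be a very small Morse function on $\Lambda$ with a single local minimum, of value $0$. On $\{|a|\leq3\}$ put
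\[f=h(a)+\psi(a)g(x).\]
Its critical points are those of $g$ on the two hypersurfaces $\{a=\pm2\}$, which we call \emph{corners}. Let $p$ be the minimum of $g$ on the corner $\Lambda_p$ where $h$ has its minimum. Let $q$ be the minimum of $g$ on the other corner $\Lambda_q$. Thus $p$ has index $0$ and $q$ has index $1$. None of these choices depends on $M$ or $L$.

Extend $f$ to a Morse function on $S$ all of whose local minima have value $0$. To do so, take a positive extension and push down the new local minima. We arrange that a fixed point $y_0$ in the interior of $S_4$ is a local minimum for both orders. Put
\[L_0=\Gamma_{\e k},\qquad L_1=\Gamma_{\e(k+f)}.\]
Linear interpolation of admissible functions gives a Hamiltonian isotopy in $U$ from $\Gamma_{-\e k}$ to $L_1$, which fixes the critical points of $f$. So $(L_0,L_1)$ amounts to a Floer datum with constant chords for the ordered pair under consideration. The generators are the critical points of $f$, and their degrees are their Morse indices. A strip in $U$ with input $x$ and output $y$ has area $\e(f(y)-f(x))$.

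Choose a metric on $S$ which is a product near the corners and for which $f$ is Morse--Smale on $S_2$. The gradient flow preserves $S_2$ and both corners. Let $J_t$ be the push-forward of the metric almost complex structure on $T^*S$ under translation by $t\e\,df$. We use Floer's theorem \cite{Flo89}: over a closed base, and for small $\e$, the $J_t$-strips between the zero section and the graph of $\e\,df$ correspond to gradient lines. They are regular if the gradient lines are, and their signed count is the Morse differential.

Put $U'=\{\varrho<\delta/2\}$. We use Floer's $J_t$ on the part of $U'$ over $S_{3/2}$. Elsewhere we extend it generically, keeping it uniformly tamed as $\e\to0$. The \emph{windows} are the sets $U'\cap\{|a\mp2|<\frac14\}$. On them $J_t$ is a product, and $\pi$ maps $L_0$ and $L_1$ to curves. The hypersurfaces $\{a=\pm2\}$ divide $U'$ into an \emph{inner} part, which contains the skeleton, and an \emph{outer} part, which lies in $T^*S_2$.

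\subsection{Inner and outer strips}

\begin{lemma}\label{lem:window}
Fix $\kappa>0$ and let $\e$ be small. A nonconstant strip $u$ of area at most $\kappa\e$ stays in $\{\varrho\leq\delta/4\}$. Either it lies in the fiber of $\pi$ over $\pm2$, or the following hold over each window.
\begin{enumerate}
\item The map $\pi\circ u$ is open at interior points, with positive local degrees.
\item Its multiplicity is constant on each region cut out by the curves, and zero on the unbounded regions. Across a curve it jumps by the algebraic number of times that $\del u$ runs along it.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\e\to0$, the Lagrangians lie in arbitrarily small sublevel sets of $\varrho$. By the monotonicity lemma, which needs only uniform taming \cite{Sik94}, a strip reaching $\{\varrho=\delta/4\}$ has area bounded below independently of $\e$. This proves the first assertion. Thus $\pi\circ u$ is proper over $\{|a\mp2|<\frac14\}\subset\C$, with bounded image.

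The map $\pi\circ u$ solves a Cauchy--Riemann equation for a $t$-dependent complex structure on the plane. If it is constant on an open set, then unique continuation places the whole strip in one fiber, which must contain a corner. Otherwise the similarity principle \cite{FHS95} gives (1). Statement (2) is the usual behavior of the degree of a proper map.
\end{proof}

\begin{lemma}\label{lem:classif}
Every nonconstant strip in $U$ either corresponds to a gradient line in $S_2$, or lies in the closure of the inner part and has its input on $\Lambda_p$ and its output on $\Lambda_q$.
\end{lemma}
\begin{proof}
All strips have area $O(\e)$. Suppose that $u$ does not lie in a fiber. In a window the two curves cross once, on the line $a=\pm2$. So every neighborhood of a point of this line meets an unbounded region. By Lemma \ref{lem:window}, no interior point of $u$ has $|a|=2$. The interior of the strip is connected, so it lies in the inner part or in the outer part.

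Outer strips, and strips in a fiber, lie in $T^*S_2$. Regard $S_2$ as a subset of the closed manifold $L$, and apply Floer's theorem.

An inner strip with both ends on the same corner runs along each curve algebraically zero times. All its multiplicities would vanish, contradicting Lemma \ref{lem:window}(1) near its ends. So an inner strip joins different corners, and positivity of area determines which carries the input.
\end{proof}

Let $E_0,E_1$ be local systems on $L_0,L_1$. Counting the rigid inner strips from $p$ to $q$ gives a map
\[A:\Hom(E_{0,p},E_{1,p})\to\Hom(E_{0,q},E_{1,q}).\]
We orient $q$ so that the gradient line which reaches it from the outer part counts $-1$. The map $A$ depends only on the data in the inner part and the windows.

\begin{prop}\label{prop:HF0}
Evaluation at the local minima of $f$ identifies $HF_U^0((L_0,E_0),(L_1,E_1))$ with the module of flat homomorphisms $\sigma:E_0|_{S_2}\to E_1|_{S_2}$ such that
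\begin{equation}\label{eq:match}
\sigma(q)=A(\sigma(p)).
\end{equation}
This submodule of $CF^0$ does not depend on the almost complex structure.
\end{prop}
\begin{proof}
There are no generators of negative degree, so $HF^0_U$ is the kernel of $\del$ on $CF^0$. By Lemma \ref{lem:classif}, the generators off $\Lambda_q$ form a quotient complex. It is the Morse complex computing $H^*(S_2;\Hom(E_0,E_1))$. So a cochain of degree zero has vanishing coboundary off $\Lambda_q$ exactly when it consists of the values of a flat $\sigma$. The only generator of degree one on $\Lambda_q$ is $q$. The coboundary there is $A(\sigma(p))-\sigma(q)$.

All generators of degree zero have the same action. So a continuation solution between two of them is constant, and the continuation map for a change of $J_t$ is the identity on $CF^0$.
\end{proof}

For $y$ in the interior of $S_1$, let $F_y\subset U$ be the cotangent fiber, with the trivial local system $R$. It meets $L_j$ once, so $HF_U(F_y,(L_j,E_j))=E_{j,y}$.

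\begin{lemma}\label{lem:fiber}
Let $x$ be a local minimum of $f$, and let $y$ be a generic point close to $x$. Composition with the class $\sigma$ is the map $E_{0,y}\to E_{1,y}$ obtained from $\pm\sigma(x)$ by parallel transport.
\end{lemma}
\begin{proof}
Near $x$, take cotangent coordinates in which $f$ is a sum of squares. By Proposition \ref{prop:HF0} we may use the standard complex structure in these coordinates. Every triangle contributing to the product has a vertex at $y$ and has area $\e f(y)$, which tends to zero as $y\to x$. In a fixed spherical shell around $x$ the three Lagrangians stay uniformly apart, so the monotonicity lemma confines the triangle to the chart. There the problem is a product of $n$ planar problems, each given by three lines. The only solution is the product of the $n$ embedded triangles, and it is regular.
\end{proof}

\section{Counting the Inner Strips}\label{sec:count}

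We now identify \eqref{eq:match} with the mutation formula. We use two auxiliary pairs of Lagrangians in $X$. We take $\delta$ and then $\e$ small enough for all three situations, and use the same generic $J_t$ on the inner part and the windows. Then the inner strips, and hence $A$, are the same in all three.

Let $E_0,E_1$ be local systems on the parts $\{|a|\leq2\}$ of $L_0,L_1$. Let $\sigma$ be a flat isomorphism between them over $\Lambda_p\sqcup\Lambda_q$. These data are equivalent to a local system $G_\sigma$ on $C$. In terms of $G_\sigma$, both $E_j$ are pullbacks and $\sigma$ is the identity.

\begin{prop}\label{prop:key}
Equation \eqref{eq:match} holds if and only if $W_C(G_\sigma)=\id$.
\end{prop}
\begin{proof}
Write $G=G_\sigma$ and $c=A(\id)\in\End(G_q)$. Equation \eqref{eq:match} says that $c=\id$.

\textbf{Step 1: If $c=\id$, then $W_C(G)=\id$.}
Apply Sections \ref{sec:mut} and \ref{sec:classif} with $M=X$ and $S=T_{\gamma_0\setminus0}$, where $\gamma_0$ is a long real interval closed up in the lower half plane. Then $L$ lies over a closed curve which encloses $0$, and $L_\mu$ over one which does not. Give both the pullback of $G$. By Proposition \ref{prop:HF0}, the identity defines a cocycle $e$ of degree zero in $U$. There are no generators of negative degree, so by Lemma \ref{lem:mono}(2) it is also a cocycle in $X$. Now \eqref{eq:curv} and Lemma \ref{lem:pot} give $W_C(G)=\id$.

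\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.2,yscale=0.9]
\draw[thick,domain=-3:3,smooth] plot (\x,{0.5-(\x)*(\x)/8});
\draw[thick] (3,-0.625) to[out=-37,in=0] (3,-1.3) -- (-3,-1.3) to[out=180,in=217] (-3,-0.625);
\draw[thick,dashed,domain=-3:3,smooth] plot (\x,{(\x)*(\x)/8-0.5});
\draw[thick,dashed] (3,0.625) to[out=37,in=0] (3,-2.1) -- (-3,-2.1) to[out=180,in=143] (-3,0.625);
\node at (0,0) {$\times$};
\node at (0.7,0) {$\Omega_1$};
\node at (0.7,-0.9) {$\Omega_2$};
\node at (0.7,-1.7) {$\Omega_3$};
\node at (2,0.45) {$2$};
\node at (-2,0.45) {$-2$};
\end{tikzpicture}
\caption{The curves of Step 2, schematically. The cross is the origin.}
\label{fig:thin}
\end{figure}

\textbf{Step 2: If $W_C(G)$ is invertible, then $c$ extends to a flat automorphism of $G|_{\Lambda_q}$.}
Close up the graphs of $-k'$ and $-(k+h)'$ over $[-3,3]$ as in Figure \ref{fig:thin}, with return arcs that are horizontal over $[-3,3]$. The curve passing above $0$ encloses $\Omega_1\cup\Omega_2$, and the other encloses $\Omega_2\cup\Omega_3$. Squeeze the picture by $b\mapsto\e b$, lift it to $X$, and perturb the lift of the second graph by $\e\,d(\psi g)$. We obtain two monotone Lagrangians which extend the parts $\{|a|\leq 3\}$ of $L_0$ and $L_1$. They meet only at the critical points on the corners. Give both the pullback of $G$.

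Choose $J_t$ generically outside the windows. A nonconstant disc or strip contained in a window is a gradient strip in a corner fiber, which is regular. All other strips and all Maslov two discs leave the windows, so they are regular too.

Assign to a strip the winding numbers $(m_1,m_2,m_3)$ of its projected boundary around $\Omega_1,\Omega_2,\Omega_3$. For a fixed triple the area is $O(\e)$, and the same bound holds for all components of a degeneration. The proof of Lemma \ref{lem:window} applies unchanged to these curves. Each $\Omega_i$ meets the windows, where $m_i$ equals the multiplicity. Hence all $m_i\geq0$. Write $\del_0,\del_1,\del_2,\del_{12}$ for the parts of $\del$ with triples $(0,0,0)$, $(1,0,0)$, $(0,1,0)$, $(1,1,0)$. They have the following properties.
\begin{itemize}
\item The strips counted by $\del_0$ lie in the corner fibers, so $\del_0$ is the Morse differential of $g$.
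\item The strips counted by $\del_1$ have no interior point with $|a|=2$, since $m_2=m_3=0$. So they are exactly the inner strips.
\item The strips counted by $\del_2$ run along the common edge of $\Omega_1$ and $\Omega_2$ in the opposite direction. So they have input on $\Lambda_q$ and output on $\Lambda_p$.
\end{itemize}
Let $\iota$ be the identity of $G_p$, viewed as a cochain. Then $\del_0\iota=0$ and $\del_1\iota=c$.

The ends of the one-dimensional moduli spaces with triple $(1,0,0)$ give $\del_0\del_1\iota\pm\del_1\del_0\iota=0$. Thus $\del_0c=0$, which means that $c$ extends to a flat endomorphism over $\Lambda_q$, and therefore over $N'$. Let $c_p$ be the value of this extension at $p$.

Next consider strips from $p$ to $p$ with triple $(1,1,0)$. The only disc bubbles are the Maslov two discs on the Lagrangian whose curve encloses $0$. By Lemma \ref{lem:pot}, the component at $p$ of
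\[(\del_2\del_1+\del_1\del_2+\del_0\del_{12}+\del_{12}\del_0)\iota\]
is $\pm W_C(G)$. We have $\del_2\iota=0$ and $\del_0\iota=0$. The image of $\del_0$ has no component at the minimum $p$. So $D(c)=\pm W_C(G)$, where $D$ is the component of $\del_2$ from $q$ to $p$.

Both edges of $\Omega_2$ pass below the origin. So each term of $D(c)$ is $\pm c$ composed on both sides with parallel transports in $N'$. Flatness gives $D(c)=c_pD(\id)=D(\id)c_p$. Since $D(c)$ is invertible, so is $c_p$, and hence so is $c$.

\textbf{Step 3: If $W_C(G)=\id$, then $c=\id$.}
By Step 2, we may replace $\sigma$ on $\Lambda_q$ by $\sigma c$. The new isomorphism $\sigma'$ satisfies \eqref{eq:match}, so $W_C(G_{\sigma'})=\id$ by Step 1. Every loop occurring in $W_C$ can be taken to cross $\Lambda_q$ exactly once, at its base point $q$. So $W_C(G_{\sigma'})$ is $W_C(G)$ multiplied by $c^{\pm1}$. Therefore $c=\id$.
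\end{proof}

\begin{Theorem}[Local isomorphism]\label{thm:local}
The objects $(L,E)$ and $(L_\mu,E')$ are isomorphic in degree zero in the Fukaya category of $U$ if and only if $E'$ is a mutation of $E$.
\end{Theorem}
\begin{proof}
Suppose that $W_C(G_\sigma)=\id$. Apply Propositions \ref{prop:HF0} and \ref{prop:key} in both orders. Then $\sigma$ and $\sigma^{-1}$ define classes
\[e\in HF^0_U((L,E),(L_\mu,E')),\qquad e'\in HF^0_U((L_\mu,E'),(L,E)).\]
By Lemma \ref{lem:fiber}, both act invertibly on $HF_U(F_y,-)$ for $y$ near $y_0$. Since $L$ is exact, every element of $HF^0_U((L,E),(L,E))$ is a flat endomorphism of $E$ times the unit. It acts on $HF_U(F_y,(L,E))$ by its value at $y$. As $L$ is connected, $e'e$ is invertible. The same holds for $ee'$, so $e$ is an isomorphism.

Conversely, an isomorphism is given by some $\sigma$ satisfying \eqref{eq:match}. Every component of $S_2$ contains a local minimum of $f$, so $\sigma$ is invertible by Lemma \ref{lem:fiber}. Proposition \ref{prop:key} then gives $W_C(G_\sigma)=\id$.
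\end{proof}

\section{Regularity}\label{sec:reg}

The category in Theorem \ref{thm:B} is built from a single almost complex structure. To compare it with exact Floer theory, we need strips in $U$ to be regular without domain dependence. This is a case of the transversality argument of Ekholm--Etnyre--Sullivan \cite[Lemma 4.5]{EES07}. We include a proof.

\begin{lemma}\label{lem:reg}
Let $L_0,L_1\subset U$ be transverse closed exact Lagrangians away from the collar. There is a compatible $J$, independent of the domain and of contact type on the collar, for which all nonconstant strips in $U$ are regular.
\end{lemma}
\begin{proof}
Call $J$ \emph{adapted} if every intersection point has a Darboux chart in which $J=i$, $L_0=\R^n$ and $L_1=i\R^n$. Let $u$ be a nonconstant strip for an adapted $J$, with one end at $x$. By exactness, its other end is not at $x$. We claim that variations of $J$ supported in the punctured chart at $x$ span the cokernel of $D_u$.

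Let $\eta$ annihilate the image of $D_u$ and all these variations. Over the chart, $\eta$ is a holomorphic $\C^n$-valued one-form, and
\begin{equation}\label{eq:annih}
\int\sum_{j,l} Q_{jl}(u)\,\eta_j\wedge d\bar u_l=0
\end{equation}
for every complex symmetric matrix function $Q$ supported in the punctured chart. The preimage of a small ball around $x$ consists of finitely many sheets: discs, half discs, and the end. By Schwarz reflection, $u$ and $\eta$ extend holomorphically to a full disc for each sheet. For the end we use a coordinate $\zeta$ on a quadrant, in which $u$ is an odd power series with real coefficients.

Let $\Sigma$ be the irreducible curve germ parametrized by this series. Choose a normalizing coordinate $t$ on $\Sigma$ in which $\Sigma\cap L_0$ is the real axis. Sheets in other germs meet $\Sigma$ only at $x$, and can be ignored. The symmetrized tensor product of two nonzero vectors is nonzero. So \eqref{eq:annih} shows that the sum of $\eta$ over the sheets vanishes almost everywhere on $\Sigma$. In particular its jump across each real half-axis vanishes. This jump is the signed sum of $\eta$ over the boundary arcs covering that half-axis.

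On a sheet with boundary on $L_0$ we have $t=\pm\nu^d$ in a real local coordinate $\nu$. Expand its contribution to the jump in terms $|t|^r\,dt/t$, with $r$ rational. There are three cases.
\begin{itemize}
\item A half disc with $d$ even covers one half-axis twice, with opposite signs. It contributes only exponents with even denominator.
\item A half disc with $d$ odd contributes the same series in the real root $t^{1/d}$ to both half-axes.
\item The end contributes to only one half-axis. Its $d$ is odd, because $\zeta\mapsto-\zeta$ covers the nontrivial involution $-1$ of $\Sigma$.
\end{itemize}
Keep only the exponents with odd denominator. On the half-axis missed by the end, we find that the series of the second kind sum to zero. On the other half-axis, we then find that $\eta$ vanishes along the boundary of the end. So $\eta=0$ by unique continuation, which proves the claim.

Strips have only finitely many possible areas, and we induct on the area. Suppose that all strips of area less than $\kappa$ are regular. By compactness and gluing, this persists under small changes of $J$, and strips of area $\kappa$ that are close to broken ones are regular. So the irregular strips of area $\kappa$ form a compact set modulo translation. By the claim, there is a finite-dimensional family of adapted structures near $J$ whose universal moduli space in area $\kappa$ is cut out transversely. Sard's theorem completes the induction.
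\end{proof}

\section{Floer Cohomology and Mutations}\label{sec:floer}

\subsection{The monotone and exact cases}

For $(L,L_\mu)$ and $(L_\mu,L)$ we use the Floer data of Section \ref{sec:classif}. For $(L,L)$ and $(L_\mu,L_\mu)$ we use small Morse functions. All chords are then constant and have nonnegative degree.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Monotonicity of $L_\mu$ is Lemma \ref{lem:mono}(1). By Theorem \ref{thm:local}, there are cocycles $e,e'$ of degree zero which are mutually inverse in $U$. As there are no generators of negative degree, their products equal the unit cocycles on the chain level.

Now count curves in $M$. By Lemma \ref{lem:mono}(2), a curve leaving $U$ would contribute a term of negative degree to a product of $e$ and $e'$, or to a unit. It would also contribute a term of negative degree to $\del e$ or $\del e'$, because the differential changes parity. There are no such terms. Hence $e$ and $e'$ are cocycles in $M$, and their products are the units.

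Equation \eqref{eq:curv} applied to $e$ shows that the potentials agree at every local minimum of $f$. They are flat, so they agree on $S_2$. If they are scalar, $e$ and $e'$ are inverse isomorphisms in the monotone Fukaya category. Finally, $(L,L_\mu,K)$ is a monotone tuple by Lemma \ref{lem:mono}(1). So composition with $e$ and $e'$ gives inverse maps between the Floer groups with $(K,F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:mono}(3), $L_\mu$ is exact, and the Floer groups and products among the two objects are those computed in $U$. They are graded in nonnegative degrees. So the degree zero parts of two inverse isomorphisms are again inverse. Theorem \ref{thm:local} now applies.
\end{proof}

\subsection{The general case}\label{ssec:general}

Let $M$ be closed. Fix a compatible $J$ and a finite transverse collection of closed oriented spin Lagrangians. Fukaya \cite[Section 3]{Fuk25} associates to these data a strictly unital, $\Z/2$-graded, curved $A_\infty$ category; see also \cite{FOOO09,AFOOO}. Flat complex line bundles are included in the usual way, by weighting each polygon with its boundary holonomy \cite{Cho08}. We use the following features of the construction.
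\begin{enumerate}[label=(F\arabic*)]
\item Morphisms between distinct Lagrangians are spanned by intersection points, and endomorphisms are differential forms. A class of area $\kappa$ contributes to $m_d$ with the weight $\T^\kappa$, where $\T$ is the Novikov variable. These areas lie in a discrete monoid. The part of $m_1$ of area zero is $\pm d$, and $m_0$ has no part of area zero.
\item Up to any prescribed area $\kappa_0$, the operations are given by integration over the moduli spaces of stable $J$-holomorphic polygons, using an arbitrarily small perturbation. In particular, an empty moduli space contributes zero, and the degree of an output form is determined by the virtual dimension. Suppose that over a neighborhood of an output point a moduli space is a finite cover consisting of regular unbroken curves. Then the push-forward of $1$ at that point is the signed number of sheets.
\end{enumerate}
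A \emph{weak bounding cochain} with \emph{potential} $w$ is an odd form $\fb$ with coefficients in $\K_+$ such that $\sum_d m_d(\fb,\dots,\fb)=w\cdot1$. Weak bounding cochains up to equivalence, their potentials, and Floer cohomology over $\K$ are invariant under Hamiltonian isotopy \cite{FOOO09,Fuk25}. So we may use the position chosen in Section \ref{sec:mut}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L_0=L$, and let $L_1\subset U$ be a Hamiltonian perturbation of $L_\mu$ transverse to it. Give them the line bundles $\rho$ and $\rho_\mu$, and include them in any transverse collection. Take $J$ from Lemma \ref{lem:reg}, extended to $M$.

\textbf{Step 1: Rescaling.}
Primitives of $\lambda$ on $L_0$ and $L_1$ assign an action $\mathfrak a(x)$ to each generator $x$ of $\hom(L_0,L_1)$ and $\hom(L_1,L_0)$. Put $\mathfrak a=0$ on forms. A polygon $u$ with boundary on $L_0\cup L_1$ satisfies
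\[\omega(u)=\omega_U(u)+\mathfrak a(\text{output})-\sum\mathfrak a(\text{inputs}).\]
Replace each $x$ by $\T^{\mathfrak a(x)}x$. The weight of $u$ becomes $\T^{\omega_U(u)}$.

We shall only use operations in which at most three inputs are intersection points, with any number of forms. Take $\kappa_0>4\max|\mathfrak a|$. Terms of area greater than $\kappa_0$ then have positive exponent. By (F2) and Lemma \ref{lem:pos}, the other terms have nonnegative exponent, and exponent zero occurs only for polygons in $U$. So these operations are defined over $\K_0$ in the new bases. Their exponents lie in finitely many translates of a discrete monoid, and hence generate a discrete monoid $\mathbb G$. A bar will denote reduction modulo $\K_+$.

\textbf{Step 2: The reduction.}
There are no nonconstant holomorphic discs or spheres in $U$. So $\bar m_0=0$, and $\bar m_1=\pm d$ on forms. By Lemma \ref{lem:reg} and (F2), $\bar m_1$ on intersection points is the exact Floer differential in $U$. Let $\bar e\in\hom(L_0,L_1)$ and $\bar e'\in\hom(L_1,L_0)$ be cocycles of degree zero representing the inverse isomorphisms of Theorem \ref{thm:local}.

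The form $\bar m_2(\bar e,\bar e')$ is the push-forward to $L_0$ of $n$-dimensional spaces of strips with one boundary marked point. It is a closed function, hence constant. All strips are regular, so a generic $y\in L_0$ is a regular value of the evaluation and misses the lower strata. By (F2), the constant is the weighted number of strips through $y$.

This number also computes the classical product. Indeed, counting discs with one input and a boundary point at $y$ gives a functional on $HF^0_U(L_0,L_0)$ which sends the unit to $\pm1$. Glue such a disc to the product triangle, and deform the perturbation datum to $J$. This shows that the value of the functional on the product is the above number of strips, up to sign. Hence $\bar m_2(\bar e,\bar e')=\pm1$, and likewise $\bar m_2(\bar e',\bar e)=\pm1$. So multiplication by $\bar e$, on either side, is a quasi-isomorphism of the reduced complexes.

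\textbf{Step 3: Transferring a bounding cochain.}
Let $\fb$ be a weak bounding cochain on $L_0$ with potential $w$. Enlarge $\mathbb G$ to contain its exponents. We look for an odd form $\fb'$ on $L_1$ with coefficients in $\K_+$, and an even $e$ reducing to $\bar e$, such that
\[P=\sum_d m_d(\fb',\dots,\fb')-w\cdot1\qquad\text{and}\qquad Q=m_1^{\fb,\fb'}(e)\]
both vanish. Superscripts indicate that $\fb$ and $\fb'$ are inserted in all possible ways. For any $\fb'$ and $e$, the $A_\infty$ relations and strict unitality give
\begin{equation}\label{eq:bianchi}
m_1^{\fb',\fb'}(P)=0,\qquad m_1^{\fb,\fb'}(Q)=\pm m_2^{\fb,\fb',\fb'}(e,P).
\end{equation}

Start with $\fb'=0$ and $e=\bar e$, so that $P$ and $Q$ vanish modulo $\K_+$. Suppose that they vanish modulo $\T^\kappa$ for some positive $\kappa\in\mathbb G$. Let $P_\kappa$ and $Q_\kappa$ be their coefficients of $\T^\kappa$. By \eqref{eq:bianchi}, $P_\kappa$ is closed and $\bar m_2(\bar e,P_\kappa)$ is exact. By Step 2, $P_\kappa$ is exact. Adding $\T^\kappa\beta$ to $\fb'$ and $\T^\kappa\theta$ to $e$ changes $(P_\kappa,Q_\kappa)$ by
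\[\big(\bar m_1\beta,\ \bar m_1\theta+\bar m_2(\bar e,\beta)\big).\]
So we can first arrange $P_\kappa=0$. Then $Q_\kappa$ is closed by \eqref{eq:bianchi}. By Step 2, it can be removed using a closed $\beta$ and some $\theta$. Since $\mathbb G$ is discrete, this induction converges. We obtain a weak bounding cochain $\fb'$ with potential $w$, and a cocycle $e$ from $(L_0,\fb)$ to $(L_1,\fb')$.

\textbf{Step 4: Invertibility.}
Let $\mathcal D$ be the cohomological category over $\K_0$, in the rescaled bases, whose objects are the weak bounding cochains of potential $w$ on $L_0$ and $L_1$. It involves only the operations allowed in Step 1. For any object $O$, composition with $e$ is a chain map
\[\hom(O,(L_0,\fb))\to\hom(O,(L_1,\fb'))\]
whose reduction is a quasi-isomorphism. Its cone is acyclic, since the lowest order term of a cocycle can be removed repeatedly and the exponents stay in a discrete monoid. So composition with $e$ is bijective in $\mathcal D$. Taking $O=(L_1,\fb')$ gives a one-sided inverse of $e$, and taking $O=(L_0,\fb)$ shows that it is two-sided.

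Thus every object of $\mathcal D$ on $L_0$ is isomorphic to one on $L_1$. The converse follows in the same way from $\bar e'$. Morphisms between objects on the same Lagrangian were not rescaled. So $\fb\mapsto\fb_\mu=\fb'$ is a bijection on equivalence classes, and it preserves the endomorphism rings over $\K_0$. Over $\K$ the rescaling is a change of basis, so $e$ is an isomorphism in the Fukaya category of $M$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor:app}]
For (1), the isomorphism identifies the self-Floer cohomology of the object on $L$ with that of the object on $L_\mu$, and with the Floer cohomology between them. A displacement would force one of the last two to vanish.

For (2), suppose that a Hamiltonian isotopy takes $L$ to $L_\mu$. Then every $(L,E)$ is isomorphic, disregarding gradings, to some $(L_\mu,E')$; a difference of spin structures is absorbed into $E'$. By Theorem \ref{thm:C}, every $E$ is mutable. If $n$ is even, this fails for the trivial local system $\mathbb F_2$, on which \eqref{eq:factor} equals $n=0$. If $H_1(T_\gamma)\to H_1(L)$ is injective, choose a character of $H_1(T_\gamma)$ on which \eqref{eq:factor} vanishes. It extends to $H_1(L)$ because $\C^*$ is divisible, and the extension is not mutable.
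\end{proof}

\end{document}
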